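\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{String Graphs of Bounded Treewidth:\\ Candy Canes Rolled on Three Skewers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper determines the complexity of recognizing string graphs of bounded treewidth: the problem is NP-complete already for treewidth four. More precisely, it is NP-hard to distinguish intersection graphs of horizontal and vertical segments from graphs that are not string graphs at all. This holds for bipartite graphs of pathwidth at most six that become forests after the removal of three vertices. The same hardness follows for segment graphs, for $B_k$-VPG graphs, and for every other class between the two extremes. We also show that none of these classes is definable in counting monadic second-order logic.
\end{abstract}

\section{Introduction}

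This paper concerns the recognition of string graphs when the input is close to a tree. A \emph{representation} $R$ of a graph assigns to each vertex $v$ a curve $R(v)$ in the plane, so that two curves meet exactly when their vertices are adjacent. A \emph{string graph} is a graph with a representation.\footnote{The curves can always be taken to be simple polygonal arcs, and even paths in a grid~\cite{Asinowski}.} A \emph{grid intersection graph} has a representation by horizontal and vertical segments in which parallel segments are disjoint. We denote these classes by STRING and GIG, and we call a class $\mathcal C$ \emph{intermediate} if $\mathrm{GIG}\subseteq\mathcal C\subseteq\mathrm{STRING}$. Examples are the intersection graphs of segments (SEG), of segments with $k\ge2$ slopes ($k$-DIR), of convex sets (CONV), and of grid paths with at most $k$ bends ($B_k$-VPG).

The recognition problem goes back to Sinden's work on circuit layout~\cite{Sinden}. For STRING it is NP-hard by Kratochv\'{\i}l~\cite{KratString} and in NP by Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS}. It is also NP-complete for GIG~\cite{KratGrid} and for each class $B_k$-VPG~\cite{Noodle}. For string graphs, hardness persists under large girth and under bounded degree~\cite{MP}. None of these results bounds the treewidth of the input.

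On the positive side, graphs of treewidth at most two are planar, and hence are string graphs~\cite{EET}. Chudnovsky, Eppstein and Fischer~\cite{CEF} recently gave a linear-time algorithm for every fixed treewidth, provided that the maximum degree is at most three. As far as we know, the complexity for bounded treewidth alone was open. We settle it by proving that every intermediate class is NP-hard to recognize on graphs of treewidth at most four, pathwidth at most six and feedback vertex number at most three -- see Section~\ref{sec:hard}.

The usual source of algorithms on graphs of bounded treewidth is Courcelle's theorem~\cite{Courcelle}. We show, with no complexity assumption, that it cannot be applied here: no intermediate class is definable in counting monadic second-order logic -- see Section~\ref{sec:between}.

Our method comes from the Noodle-Forcing Lemma of Chaplick, Jel\'{\i}nek, Kratochv\'{\i}l and Vysko\v{c}il~\cite{Noodle}, which in turn builds on~\cite{KM,Sinden}. They lay a ``grill'', a subdivided plane grid, over a representation. The grill has essentially one embedding, so the adjacencies of a curve determine the cells it may visit. Large grids have large treewidth, and so we use a grill with only three bars, arranged like meridians of a globe. In the universal cover, these become infinitely many parallel bars. A tree that winds around the globe is then controlled as tightly as if the grill had arbitrarily many rows.

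The paper proceeds as follows. Section~\ref{sec:forcing} turns this idea into the Level-Forcing Lemma.\footnote{Winding around three regions also appears in clustered planarity~\cite{Cortese}. The obstruction in the lemma is akin to the forbidden tree patterns for level planarity~\cite{Healy}.} Section~\ref{sec:between} gives a partial converse, introduces the ``candy cane'' gadget,\footnote{The gadget climbs, bends over, and comes down again.} and proves the undefinability result. Section~\ref{sec:hard} contains the reduction and shows that vertices of large degree are needed in it. The last section lists the cases that remain open.

\section{Level-Forcing Lemma}
\label{sec:forcing}

In this section we attach a tree to a fixed grill and show that every representation of the resulting graph arranges the tree on levels. We first need some definitions.

The \emph{grill} has eleven vertices: three \emph{skewers} $c_0,c_1,c_2$, two \emph{hubs} $o,o'$, and six \emph{links}. For each hub and each skewer, one link is adjacent to just these two vertices. The grill has no other edges, so it is a subdivision of $K_{2,3}$.

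A \emph{mixed tree} is a tree with at least one edge, in which some edges are directed and the others are undirected. For a mixed tree $T$, the graph $G(T)$ is obtained from the disjoint union of $T$ and the grill as follows.
\begin{enumerate}
\item Every vertex of $T$ is joined to $c_0$.
\item Every edge directed from $u$ to $v$ is replaced by a path $u,p,g_1,q,g_2,p',v$. The vertex $g_1$ is joined to $c_1$, and $g_2$ is joined to $c_2$.
\item Every undirected edge $uv$ is replaced by a path $u,p,g,p',v$. The vertex $g$ is joined to both $c_1$ and $c_2$.
\end{enumerate}
The inner vertices of such a path are new, and they form the \emph{gadget} of the edge. We write $F(T)$ for the subdivision of $T$ that remains when the grill is deleted from $G(T)$.

The graph $G(T)$ is bipartite, with the skewers, the hubs and the vertices of types $p,q,p'$ on one side. Deleting the three skewers leaves a forest, and so $G(T)$ has treewidth at most four.

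A \emph{leveling} of $T$ is a map $\lambda\colon V(T)\to\mathbb Z$ such that
\begin{itemize}
\item $\lambda(v)=\lambda(u)+1$ for every edge directed from $u$ to $v$, and
\item $|\lambda(u)-\lambda(v)|\le1$ for every undirected edge $uv$.
\end{itemize}
We call $\lambda(v)$ the \emph{level} of $v$. A \emph{branch} at a vertex $r$ is a component of $T-r$. For integers $a\le b$, a branch \emph{fills} $[a,b]$ if it contains
\begin{itemize}
\item a subtree $C$ that includes the neighbor of $r$ and has all its levels in $[a,b]$,
\item a directed path from a vertex of $C$ to a vertex of level $b+2$, and
\item a directed path from a vertex of level $a-2$ to a vertex of $C$.
\end{itemize}

\begin{lemma}[Level-Forcing Lemma]\label{lem:force}
Let $T$ be a mixed tree such that $G(T)$ is a string graph. Then $T$ has a leveling $\lambda$ with the following property: for every vertex $r$ and all integers $a\le\lambda(r)\le b$, at most two branches at $r$ fill $[a,b]$.
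\end{lemma}

\begin{proof}
Let $R$ be a representation of $G(T)$ by simple polygonal arcs, viewed on the sphere. We first normalize the grill, then read off the levels, and finally verify the stated property.

Fix $i\in\{0,1,2\}$. In the curve of the link between $o$ and $c_i$, choose a subarc that has one end on $R(o)$, the other end on $R(c_i)$, and no further point on these two curves. Do the same for $o'$. Joining the two subarcs along $R(c_i)$ gives a simple arc $P_i$ from $R(o)$ to $R(o')$, which meets the hub curves only at its ends. The arcs $P_0,P_1,P_2$ are pairwise disjoint, because they are taken from curves of mutually nonadjacent vertices.

Contract each of $R(o)$ and $R(o')$ to a point. The result is again a sphere, on which the arcs $P_i$ have common ends and disjoint interiors. By the Schoenflies theorem, we may assume that the two points are the poles and that $P_i$ is the meridian of longitude $2\pi i/3$. The curves of the skewers and of the vertices of $F(T)$ avoid the poles.

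Let $S_i$ be the open sector that is bounded by the two meridians other than $P_i$ and contains the interior of $P_i$. Every vertex $z$ of $F(T)$ has these properties:
\begin{enumerate}
\item[P1] If $z$ is not adjacent to $c_i$, then $R(z)$ avoids $P_i$.
\item[P2] If $z$ is adjacent to $c_i$ and to no other skewer, then $R(z)\subseteq S_i$.
\end{enumerate}
Property P1 holds because $z$ is adjacent to no link. For P2, note that $R(c_i)$ meets $P_i$ and avoids the other two meridians, so $R(c_i)\subseteq S_i$. The curve $R(z)$ meets $R(c_i)$ and also avoids those two meridians, so it lies in $S_i$ as well.

Now pass to the universal cover of the sphere without its poles. We identify the cover with the plane, so that a point of height $y$ has longitude $2\pi y$. The meridian $P_i$ lifts to the horizontal lines with heights in $i/3+\mathbb Z$. The sector $S_i$ lifts to the points at distance less than $1/3$ from these lines.

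Root the tree $F(T)$ anywhere and lift the curve of the root. Proceeding away from the root, choose for each vertex a lift of its curve that meets the lift chosen for its parent. Lifts of disjoint curves are disjoint, so we obtain a representation of $F(T)$ in the plane. From now on, the curve of a vertex means its chosen lift.

By P2, for each $v\in V(T)$ there is an integer $\lambda(v)$ such that all heights on the curve of $v$ differ from $\lambda(v)$ by less than $1/3$. Consider an edge $uv$ of $T$. The curves of its gadget have a connected union, which by P1 avoids all lines of integer height. Hence they lie in a strip $k<y<k+1$ with $k\in\mathbb Z$. This union meets the curves of $u$ and $v$, and therefore
\begin{equation}\label{eq:strip}
\lambda(u),\lambda(v)\in\{k,k+1\}.
\end{equation}

Suppose that the edge is directed from $u$ to $v$. By P2, the curve of $g_1$ lies below the line $y=k+2/3$. The curve of $p$ meets it, and by P1 avoids that line, so it too lies below the line. As it meets the curve of $u$, we get $\lambda(u)=k$. In the same way, the curves of $g_2$ and $p'$ lie above the line $y=k+1/3$, which gives $\lambda(v)=k+1$. Thus $\lambda$ is a leveling.

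It remains to bound the number of branches that fill $[a,b]$, where $a\le\lambda(r)\le b$. Let $\Sigma$ be the open strip $a-1<y<b+1$, and let $\gamma\subseteq\Sigma$ be the curve of $r$. A \emph{tripod} is a subdivided claw drawn without crossings, which has one leaf on $\gamma$, one leaf on each boundary line of $\Sigma$, and all its other points in $\Sigma\setminus\gamma$.

Consider a branch that fills $[a,b]$, with $C$ as in the definition. Let $e$ be the edge from $r$ to $C$, and let $z$ be the neighbor of $r$ in the gadget of $e$. Let $E$ be the union of the curves of the vertices of $C$, of the gadgets of the edges of $C$, and of the gadget of $e$ without $z$. This set is arcwise connected and disjoint from $\gamma$. By~\eqref{eq:strip}, both $E$ and the curve of $z$ lie in $\Sigma$. We extend $E$ by three arcs.
\begin{itemize}
\item Follow the curve of $z$ from $E$ until it first meets $\gamma$.
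\item Consider the directed path from $C$ to level $b+2$. The curves of its vertices and gadgets have a connected union. This union meets $E$, avoids $\gamma$, stays above the line $y=a-1$, and contains a point above the line $y=b+1$. Follow it from $E$ until it first meets the latter line.
\item Use the directed path from level $a-2$ symmetrically, to reach the line $y=a-1$.
\end{itemize}
Apart from the three final points, the extended set is an arcwise connected subset of $\Sigma\setminus\gamma$. It therefore contains a tripod.

Tripods obtained from different branches are disjoint, because they use curves from different components of $F(T)-r$. Three disjoint tripods, together with $\gamma$ and the two boundary lines of $\Sigma$, would contain a plane subdivision of $K_{3,3}$. Indeed, three of its branch vertices would be the centers of the tripods, and the other three would be the middle leaves on $\gamma$ and on the two lines. Hence at most two branches fill $[a,b]$.
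\qed\end{proof}

\section{Between GIG and STRING}
\label{sec:between}

The Level-Forcing Lemma has a partial converse, which produces representations of the most restricted kind. A \emph{level drawing} of a mixed tree is a straight-line drawing without crossings in which all vertices have integer heights, every edge joins two consecutive heights, and every directed edge points upward. We roll such a drawing up into a rectangular spiral.\footnote{The correspondence between level drawings, queues and spirals is well known~\cite{Auer,HR}. What we need in addition is that the skewers fit in.}

\begin{lemma}\label{lem:roll}
If a mixed tree $T$ has a level drawing, then $G(T)\in\mathrm{GIG}$.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,n$ from bottom to top, and from left to right at each height. Number the edges $1,\dots,m$ in the same way, according to their midpoints. Let $\alpha(k)$ and $\beta(k)$ be the lower and the upper end of edge $k$. Since the drawing has no crossings, both $\alpha$ and $\beta$ are nondecreasing.

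The skewers and their links are represented as follows.
\[
\begin{array}{c|c|c|c}
 & \text{skewer} & \text{link to } o & \text{link to } o'\\ \hline
c_0 & [-n-1,-\tfrac12]\times\{0\} & \{-\tfrac12\}\times[0,\tfrac12] & \{-n-1\}\times[0,m+2]\\[2pt]
c_1 & [\tfrac12,2m+3]\times\{-1\} & \{\tfrac12\}\times[-1,\tfrac12] & \{2m+3\}\times[-1,m+2]\\[2pt]
c_2 & [1,2m+2]\times\{1\} & \{1\}\times[\tfrac12,1] & \{2m+2\}\times[1,m+2]
\end{array}
\]
The hub $o$ is $[-\frac12,1]\times\{\frac12\}$, and the hub $o'$ is $[-n-1,2m+3]\times\{m+2\}$.

If edge $k$ is undirected, then its gadget, read from $\alpha(k)$ to $\beta(k)$, is represented by
\[
[-\alpha(k),2k]\times\{-k-1\},\quad
\{2k\}\times[-k-1,k+1],\quad
[-\beta(k),2k]\times\{k+1\}.
\]
If it is directed, then $p,g_1,q,g_2,p'$ are represented, in this order, by
\begin{gather*}
[-\alpha(k),2k]\times\{-k-1\},\quad
\{2k\}\times[-k-1,0],\quad
[2k,2k+1]\times\{0\},\\
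\{2k+1\}\times[0,k+1],\quad
[-\beta(k),2k+1]\times\{k+1\}.
\end{gather*}
Finally, vertex $i$ is represented by the shortest segment on the line $x=-i$ that contains $(-i,0)$ and meets the gadgets of all edges incident with $i$.

Parallel segments are disjoint, and all required intersections are present. The coordinates also show that the segments of the grill, and those of type $q$, have no other intersections.

It remains to check the first and last segment of each gadget. Consider the last segment for edge $k$, at height $k+1$. The gadgets of later edges have their vertical segments to the right of it, and those of earlier edges do not reach this height. The segment of a vertex $i>\beta(k)$ lies to the left of it. If $i<\beta(k)$, then every edge with upper end $i$ precedes $k$, because $\beta$ is nondecreasing. The segment of $i$ therefore stays below height $k+1$. So there are no unwanted intersections at this height. The same argument with $\alpha$ applies at height $-k-1$.
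\qed\end{proof}

We now introduce the gadget used in the rest of the paper. Fix a positive integer $M$. Let $\rho\ge1$, $\varphi\ge0$ and $\eta\ge2$ be integers with $\rho+\varphi\le M$. The \emph{candy cane} with parameters $(\rho,\varphi,\eta)$ is the mixed tree made of these paths:
\begin{itemize}
\item the \emph{stem}, a directed path of length $\rho$ from the \emph{root} to a vertex $x_0$;
\item the \emph{bow}, an undirected path $x_0,x_1,\dots,x_\varphi$;
\item the \emph{tail}, a directed path of length $2M+2$ ending at $x_\varphi$;
\item for each $i=0,\dots,\varphi$, a \emph{bristle}, a directed path of length $\eta$ starting at $x_i$.
\end{itemize}
The paths are otherwise disjoint. The bow is free to choose how high it climbs, but wherever its top is, a bristle rises $\eta$ levels above it.

A \emph{bunch} is formed from candy canes $1,\dots,n$ with parameters $(\rho_j,\varphi_j,\eta_j)$ and one further cane with parameters $(1,0,M+1)$, called the \emph{guard}. All these canes use the same $M$, and their roots are identified into a single vertex $r$.

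\begin{lemma}\label{lem:bunch}
Let $T$ be a bunch.
\begin{enumerate}
\item If there are integers $t_j\in[\rho_j,\rho_j+\varphi_j]$ such that the intervals $[t_j,t_j+\eta_j]$, $1\le j\le n$, are pairwise disjoint, then $G(T)\in\mathrm{GIG}$.
\item If $G(T)$ is a string graph, then there are integers $t_j\in[\rho_j,\rho_j+\varphi_j]$ such that the intervals $[t_j,t_j+\eta_j-2]$, $1\le j\le n$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, renumber the canes so that $t_1<\dots<t_n$. By Lemma~\ref{lem:roll}, it suffices to find a level drawing. We will nest the canes, with cane $1$ innermost.

Put $r$ at the origin. In cane $j$, let $s=t_j-\rho_j$, and give $x_i$ the height $t_j-|i-s|$. This determines the heights of all other vertices of the cane. Place the stem (without $r$) and $x_0,\dots,x_s$ on the line $x=-j$. Place the remaining vertices of the bow and of the tail on the line $x=j$. Place the bristle at $x_i$ (without $x_i$) on the line
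\[
x=-j-\frac{s-i}{\varphi_j+1}\quad\text{if } i\le s,
\qquad
x=j+\frac{i-s}{\varphi_j+1}\quad\text{if } i>s.
\]
For the guard, put $x_0$ at $(-n-1,1)$, its bristle vertically above it, and the rest of its tail on the line $x=-n-2$.

All vertices get distinct positions. Any crossing would involve a nonvertical edge, and we go through these edges in turn. A \emph{layer} is the strip between two consecutive integer heights.
\begin{itemize}
\item The last tail edge of the guard lies to the left of all other edges in its layer.
\item Cane $j$ has an edge from $(-j,t_j)$ to $(j,t_j-1)$. The canes $1,\dots,j-1$ have no edge in this layer, since $t_i+\eta_i<t_j$ for $i<j$. The later canes enter the region $|x|\le j$ only with their edges at $r$ and with edges in higher layers. If $t_j=1$, then the edges at $r$ lie to the left of our edge. So this edge is not crossed.
\item The edges at $r$ lie in the layer $0\le y\le1$ and in the half-plane $x\le0$. The only other edges there are those already treated.
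\item The first edge of a bristle at $x_i$, for $i\ne s$, lies in the region $j\le|x|<j+1$. The bristles on the same side whose lines it passes start at higher vertices of the bow, so they have no edge in its layer. Those farther out are vertical or absent in that layer.
\end{itemize}
Hence we have a level drawing.

For the second part, take the leveling given by Lemma~\ref{lem:force}, shifted so that $\lambda(r)=0$. In cane $j$ we have $\lambda(x_0)=\rho_j$. Thus the largest level $t_j$ on its bow lies in $[\rho_j,\rho_j+\varphi_j]$. Let $C$ consist of the bow and the stem without $r$. All levels of $C$ lie in $[-M,t_j]$. The tail starts at level at most $M-(2M+2)=-M-2$, and some bristle reaches level $t_j+\eta_j$. So the branch formed by cane $j$ fills $[-M,b]$ for every integer $b\in[t_j,t_j+\eta_j-2]$. In the same way, the guard fills $[-M,b]$ for every integer $b\in[1,M]$.

Suppose that two of the intervals $[t_j,t_j+\eta_j-2]$ intersect. The larger of their left endpoints is an integer $b\in[1,M]$ that belongs to both. Then these two canes and the guard all fill $[-M,b]$, contrary to Lemma~\ref{lem:force}.
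\qed\end{proof}

Two canes and a guard already give the undefinability result. We write CMSO for monadic second-order logic with quantification over sets of vertices and sets of edges, and with modular counting.

\begin{theorem}\label{thm:cmso}
No intermediate class is definable in CMSO, even within the graphs of treewidth at most four.
\end{theorem}

\begin{proof}
We use the following theorem of Courcelle~\cite{Courcelle}. For a fixed CMSO sentence, the graphs with four labeled vertices fall into finitely many types, so that the truth of the sentence in a graph obtained by gluing $A$ and $B$ along their labeled vertices depends only on the types of $A$ and $B$.

Suppose that some sentence defines an intermediate class within the graphs of treewidth at most four. Choose $q$ larger than its number of types, and let $M=3q$. For $t\in\{3,6,\dots,3q\}$, let $A_t=G(T)$, where $T$ is the bunch formed by the guard and a cane with parameters $(t,0,2)$. Label $r,c_0,c_1,c_2$. Let $B_t$ be the subgraph of $A_t$ induced by the labeled vertices and the vertices coming from the cane $(t,0,2)$, with the edge $rc_0$ omitted.

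Gluing $A_t$ to $B_s$ gives the graph of the bunch with canes $(t,0,2)$ and $(s,0,2)$. By Lemma~\ref{lem:bunch}, this graph is in GIG if $s\ne t$, and it is not a string graph if $s=t$. Hence the $q$ graphs $A_t$ have distinct types, a contradiction.
\qed\end{proof}

\section{Hardness Results}
\label{sec:hard}

So far the bows have had length zero. With longer bows, the canes compete for levels in the way that tasks compete for a machine. This gives our main result.

\begin{theorem}\label{thm:hard}
It is NP-hard to distinguish grid intersection graphs from graphs that are not string graphs. This remains true for inputs that have all of the following properties:
\begin{enumerate}
\item they are bipartite and become forests after the deletion of three vertices;
\item they have treewidth at most four and pathwidth at most six;
\item all but four of their vertices have degree at most four.
\end{enumerate}
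\end{theorem}

\begin{proof}
We reduce from \textsc{Sequencing within Intervals}. An instance consists of $n$ tasks, where task $j$ has an integer release time $r_j\ge0$, an integer length $\ell_j\ge1$ and an integer deadline $d_j$. A \emph{schedule} consists of integer starting times $\sigma_j\in[r_j,d_j-\ell_j]$ for which the intervals $[\sigma_j,\sigma_j+\ell_j)$ are pairwise disjoint. Deciding whether a schedule exists is NP-complete even when all numbers are written in unary~\cite[Problem SS1]{GJ}. We may assume that $n\ge2$ and that $r_j\le d_j-\ell_j$ for all $j$.

Put $K=2n$ and $M=K\max_j d_j$. Let $T$ be the bunch in which cane $j$ has the parameters
\[
\rho_j=Kr_j+1,\qquad
\varphi_j=K(d_j-\ell_j-r_j),\qquad
\eta_j=K\ell_j-1.
\]
These are admissible, since $\eta_j\ge3$ and $\rho_j+\varphi_j=K(d_j-\ell_j)+1\le M$. The reduction outputs $G(T)$, which can be built in time polynomial in the unary size of the instance.

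The first property and the treewidth bound were noted in Section~\ref{sec:forcing}. If we delete the skewers and the root of the bunch, then every remaining component is a path with pendant paths attached to it. Such a tree has pathwidth at most two, so $G(T)$ has pathwidth at most six. Every vertex other than the four deleted ones has degree at most four in $G(T)$.

Suppose first that a schedule exists, and set $t_j=K\sigma_j+1$. Then $t_j\in[\rho_j,\rho_j+\varphi_j]$, and the intervals
\[
[t_j,t_j+\eta_j]=[K\sigma_j+1,\,K(\sigma_j+\ell_j)]
\]
are pairwise disjoint. By the first part of Lemma~\ref{lem:bunch}, $G(T)$ is a grid intersection graph.

Conversely, suppose that $G(T)$ is a string graph. Take the integers $t_j$ from the second part of Lemma~\ref{lem:bunch}, and renumber the tasks so that $t_1<\dots<t_n$. The intervals $[t_j,t_j+K\ell_j-3]$ are pairwise disjoint, so $t_{j+1}\ge t_j+K\ell_j-2$. For all $i\le j$ it follows that
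\[
Kr_i+1+K(\ell_i+\dots+\ell_{j-1})-2(j-i)\ \le\ t_j\ \le\ K(d_j-\ell_j)+1,
\]
where the sum is empty if $i=j$. Since $2(j-i)<K$ and all the data are integers, we obtain
\[
r_i+\ell_i+\dots+\ell_{j-1}\le d_j-\ell_j .
\]
Define $\sigma_j=\max_{i\le j}(r_i+\ell_i+\dots+\ell_{j-1})$. Then $r_j\le\sigma_j\le d_j-\ell_j$ and $\sigma_{j+1}\ge\sigma_j+\ell_j$, so these starting times form a schedule.
\qed\end{proof}

Each graph produced by the reduction lies either in every intermediate class or in none. Combining this with the known membership in NP~\cite{Noodle,KratGrid,SSS} gives the following.

\begin{corollary}
Every intermediate class is NP-hard to recognize on graphs with the three properties in Theorem~\ref{thm:hard}. In particular, this holds for SEG, CONV and $k$-DIR with $k\ge2$. For STRING, GIG and $B_k$-VPG with any fixed $k\ge0$, the problem is NP-complete on these graphs.
\end{corollary}

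One may ask whether the vertices of large degree can be eliminated. For string graphs they cannot, unless $\mathrm P=\mathrm{NP}$. This is a routine consequence of a theorem of Karol~\cite{Karol}, and it extends the algorithmic result of~\cite{CEF} to every degree bound.

\begin{proposition}
For fixed $\Delta\ge1$ and $w$, string graphs can be recognized in linear time among graphs of maximum degree at most $\Delta$ and treewidth at most $w$.
\end{proposition}

\begin{proof}
Karol proves that a string graph of maximum degree at most $\Delta$ has a representation with at most $\delta=2^\Delta(\Delta-1)+1$ crossing points on each curve, and with no three curves through one point.

Given $G$, take a path $(v,1),\dots,(v,\delta)$ for each vertex $v$. A \emph{wiring} is a matching on the vertices of these paths, such that the paths of $u$ and $v$ contain a matched pair exactly when $uv\in E(G)$. Identifying the matched pairs gives a multigraph $H$. If $H$ is planar, then the paths in a plane drawing of $H$ represent $G$. Conversely, a representation as in Karol's theorem yields a wiring for which $H$ is planar.

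A proper $(\Delta+1)$-coloring orients the edges of $G$, and a wiring is then described by $\delta^2$ sets of edges. Thus $H$ arises from $G$ by a monadic second-order transduction. Planarity is monadic second-order definable, so by the backwards translation theorem~\cite{CE}, so is the existence of a wiring with $H$ planar. Courcelle's theorem~\cite{Courcelle,CE} now gives the algorithm.
\qed\end{proof}

\section{Concluding Remarks}

We have shown that bounding the treewidth does not make string graphs easy to recognize. Earlier hardness results placed no bound on the treewidth, and the algorithm of~\cite{CEF} required maximum degree three. For string graphs, the situation is now as follows:
\begin{itemize}
\item Every graph of treewidth at most two is a string graph.
\item Recognition takes linear time if both the treewidth and the degree are bounded.
\item Recognition is NP-complete for treewidth four, even with feedback vertex number three and only four vertices of degree above four.
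\end{itemize}
The hardness result holds for all classes between GIG and STRING at once, and none of these classes is definable in CMSO.

Two threshold cases remain open, namely treewidth three and feedback vertex number two. Neither is trivial, since the graph obtained by subdividing each edge of $K_{3,3}$ once belongs to both cases and is not a string graph~\cite{Sinden}. Our grill does not reach them, because it takes three skewers to tell up from down. Finally, the gadgets of undirected edges form many 4-cycles with $c_1$ and $c_2$. We do not know whether recognition stays hard when the treewidth is bounded and the girth is large.

\end{document}
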